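# A short proof of the lightcone normality criterion for coherent photon states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadamuro and Dybalski determined which coherent representations of the free electromagnetic field with the usual infrared singularity are equivalent to the vacuum on the future lightcone. They deduced that velocity superselection in non-relativistic QED disappears there. We prove both directions of their criterion from one elementary integral. The same proof gives a stronger result: on the lightcone, two such representations are unitarily equivalent if their infrared profiles have the same imaginary part, and disjoint otherwise.

## 1. Setting and results

We use the conventions of [CD]. Write $k=\rho n\in\mathbb R^3$ with $\rho=|k|$ and $n\in S^2$. Let $dn$ be the surface measure and $\Pi_n$ the projection onto $n^\perp$. The one-photon space is
$$\mathfrak h=\{f\in L^2(\mathbb R^3;\mathbb C^3): k\cdot f(k)=0\},\qquad \langle f,g\rangle=\int\bar f\cdot g\,d^3k .$$
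The Weyl operators $W(f)=e^{i(a^*(f)+a(f))}$ on the Fock space over $\mathfrak h$ satisfy
$$W(f)W(g)=e^{-i\operatorname{Im}\langle f,g\rangle}W(f+g),\qquad \langle\Omega,W(f)\Omega\rangle=e^{-\|f\|^2/2},\tag{1}$$
and the vectors $W(g)\Omega$, $g\in\mathfrak h$, span a dense subspace.

Smearing the electric and magnetic fields with $f_{\rm e},f_{\rm b}\in C_c^\infty(\mathbb R^4;\mathbb R^3)$ gives the one-photon vector
$$f(\rho n)=-i\rho^{1/2}\int e^{i\rho(t-n\cdot x)}\big(\Pi_nf_{\rm e}(t,x)+n\times f_{\rm b}(t,x)\big)\,dt\,d^3x .\tag{2}$$
It is bounded and rapidly decreasing. Let $\mathcal L$ be the real vector space of these vectors. Let $\mathcal L_+$ consist of those whose test functions are supported in $V_+=\{t>|x|\}$. The corresponding Weyl operators generate the $C^*$-algebras $\mathfrak A$ and $\mathfrak A(V_+)$.

**Definition.** Let $\eta\in L^2(S^2;\mathbb C^3)$ be transverse, that is, $n\cdot\eta(n)=0$. A function $v:\mathbb R^3\to\mathbb C^3$ has *profile* $\eta$ if
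$$v-i\rho^{-3/2}\,1_{\{\rho\le1\}}\,\eta(n)\in\mathfrak h .$$

Such a $v$ lies in $L^1+L^2$, so $\langle v,f\rangle$ converges absolutely for $f\in\mathcal L$. The *coherent representation* $\pi_v$ of $\mathfrak A$ on Fock space is given by
$$\pi_v(W(f))=e^{-2i\operatorname{Im}\langle v,f\rangle}\,W(f),\qquad f\in\mathcal L .$$
It is the pointwise norm limit of $\operatorname{Ad}W(1_{\{\rho\ge\sigma\}}v)$ as $\sigma\downarrow0$. The vacuum representation is $\pi_0$.

The main theorem of [CD] is the following.

**Theorem 1** (Cadamuro–Dybalski [CD, Theorem 3.1]). *Let $v(\rho n)=i\rho^{-3/2}F(\rho)h(n)$, where $h\in L^2(S^2;\mathbb R^3)$ is transverse and non-zero, and $F:[0,\infty)\to\mathbb C$ is measurable and satisfies*

- (a) *$|F(\rho)-F(0)|\le C\rho^{\varepsilon}$ for some $C,\varepsilon>0$ and all $\rho\le1$;*
- (b) *$\int_\sigma^\infty|F(\rho)|^2\,d\rho/\rho<\infty$ for all $\sigma>0$.*

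*Then $\pi_v$ and $\pi_0$ are unitarily equivalent on $\mathfrak A(V_+)$ if and only if $\operatorname{Im}F(0)=0$.*

We prove it in a stronger form.

**Theorem 2.** *Let $v$ and $v'$ have profiles $\eta$ and $\eta'$. If $\operatorname{Im}\eta=\operatorname{Im}\eta'$, then the restrictions of $\pi_v$ and $\pi_{v'}$ to $\mathfrak A(V_+)$ are unitarily equivalent. Otherwise they are disjoint, that is, they have no non-zero bounded intertwiner.*

Theorem 1 is the case $v'=0$, $\eta=F(0)h$. Indeed, its $v$ has this profile, because (a) and (b) give
$$\int_0^1|F(\rho)-F(0)|^2\,\frac{d\rho}{\rho}+\int_1^\infty|F(\rho)|^2\,\frac{d\rho}{\rho}<\infty .$$

### Previous work

Restriction to a lightcone was proposed as a cure for infrared problems by Buchholz and Roberts [BR]. The only proof of Theorem 1 that we know is the one in [CD, Section 3]. A second argument in [CD, Appendix A] covers only the Pauli–Fierz states. Buchholz, Ciolli, Ruzzi and Vasselli [BCRV, Proposition 3.2] later used Huygens' principle to prove lightcone normality for the radiation produced by moving a charge to lightlike infinity. That result concerns a particular family of states and gives no converse.

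### What is new

We replace $v$ by an equivalent function whose pairing with $\mathcal L_+$ has an explicit rational kernel, formula (5) below. Both implications then follow from that formula. The proof uses no complex analysis, no distribution theory, no locality property of the field and no structure theory of operator algebras.

| Task | Proof in [CD] | Proof here |
|---|---|---|
| Equivalence for real profiles | Analytic continuation, exponential bounds and closing a contour (Lemma 3.2) | The kernel in (5) is real |
| Computing the scaling limit | A second momentum-space computation and Fourier transforms of distributions (Lemma 3.4) | A change of variables in (5) |
| Showing that the limit is non-zero | Real analyticity, spherical harmonics and irreducible representations of the rotation group (Lemma 3.4) | Derivatives at one point and density of polynomials |
| Excluding an intertwiner | Irreducibility of $\mathfrak A$, Kadison's transitivity theorem, and central sequences via Huygens' principle (Lemma 3.3) | One matrix element computed from (1) |

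Theorem 2 also goes beyond Theorem 1. It allows arbitrary complex profiles, assumes no product form for $v$, and gives disjointness in place of inequivalence.

Several ideas are borrowed. The freedom to change $v$ by an element of $\mathfrak h$ is classical [Ro]. Comparing $v$ with a function built from translations into the past, and testing with dilated observables and angular moments, are ideas from [CD]. Weak limits of dilated Weyl operators were used to separate sectors of the scalar field by Kunhardt [Ku, Lemma 2.2], following [BDMRS]. Section 2 assumes no result from these papers.

## 2. Proof of Theorem 2

### Step 1. A convenient representative

A bounded operator $T$ satisfies $T\pi_{v'}(A)=\pi_v(A)T$ for all $A\in\mathfrak A(V_+)$ exactly when
$$T\,W(f)=e^{-2i\operatorname{Im}\langle v-v',f\rangle}\,W(f)\,T\qquad\text{for all }f\in\mathcal L_+ .\tag{3}$$
This depends only on $v-v'$, which has profile $\eta-\eta'$. So we may assume $v'=0$ and $\eta'=0$.

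Put
$$w(\rho n)=(1-e^{-i\rho})\,\rho^{-5/2}\,\eta(n).\tag{4}$$
The factor $1-e^{-i\rho}$ is bounded and equals $i\rho+O(\rho^2)$ near zero, so $w$ has profile $\eta$. Hence $v-w\in\mathfrak h$, and (1) gives $\pi_v=\operatorname{Ad}W(v-w)\circ\pi_w$. We may therefore assume $v=w$.

### Step 2. The formula, and equivalence when $\operatorname{Im}\eta=0$

Write $s=t-n\cdot x$. We claim that for every $f\in\mathcal L_+$,
$$\boxed{\ \langle w,f\rangle=\int_{V_+}\int_{S^2}\frac{\overline{\eta(n)}\cdot\big(f_{\rm e}(t,x)+n\times f_{\rm b}(t,x)\big)}{s\,(s+1)}\;dn\,dt\,d^3x .\ }\tag{5}$$

Insert (2) and (4) into $\langle w,e^{-\delta\rho}f\rangle$, where $\delta>0$. The powers of $\rho$ cancel against $d^3k=\rho^2d\rho\,dn$, and $\Pi_n$ drops out because $\eta$ is transverse. The integrand is bounded by $2e^{-\delta\rho}|\eta|\,(|f_{\rm e}|+|f_{\rm b}|)$, so we may integrate over $\rho$ first:
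$$-i\int_0^\infty(1-e^{i\rho})\,e^{i\rho s-\delta\rho}\,d\rho=\frac1{s+i\delta}-\frac1{s+1+i\delta}.$$
On the supports of the test functions, $s\ge t-|x|$ is bounded below by a positive constant. Letting $\delta\downarrow0$ gives (5) by dominated convergence.

If $\eta$ is real, then (5) is real. Thus $\pi_w=\pi_0$ on $\mathfrak A(V_+)$, which proves the first assertion.

### Step 3. Disjointness when $\operatorname{Im}\eta\ne0$

Consider the smooth function
$$E(t,x)=\int_{S^2}\frac{\operatorname{Im}\eta(n)}{(t-n\cdot x)^2}\,dn,\qquad (t,x)\in V_+ .$$
For every multi-index $\beta$ we have $\partial_x^\beta E(1,0)=(|\beta|+1)!\int n^\beta\operatorname{Im}\eta(n)\,dn$. Polynomials are dense in $L^2(S^2)$ by the Stone–Weierstrass theorem, so $E\not\equiv0$. We can therefore choose $f\in\mathcal L_+$ with $f_{\rm b}=0$ and $\int E\cdot f_{\rm e}\,dt\,d^3x=\pi/2$.

Let $f_\lambda(k)=\lambda^{3/2}f(\lambda k)$ for $\lambda>0$. By (2), this vector comes from the test function $\lambda^{-2}f_{\rm e}(t/\lambda,x/\lambda)$, so it lies in $\mathcal L_+$. Changing variables in (5) gives
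$$\operatorname{Im}\langle w,f_\lambda\rangle=-\int_{V_+}\int_{S^2}\frac{\operatorname{Im}\eta(n)\cdot f_{\rm e}(t,x)}{s\,(s+\lambda^{-1})}\,dn\,dt\,d^3x\ \longrightarrow\ -\frac\pi2\qquad(\lambda\to\infty).\tag{6}$$

We have $\|f_\lambda\|=\|f\|$, and $\|1_{\{\rho>r\}}f_\lambda\|=\|1_{\{\rho>\lambda r\}}f\|\to0$ for every $r>0$. Hence $f_\lambda\to0$ weakly in $\mathfrak h$. By (1), for all $g,g'\in\mathfrak h$,
$$\langle W(g)\Omega,W(f_\lambda)W(g')\Omega\rangle=c\;e^{\langle g,f_\lambda\rangle-\langle f_\lambda,g'\rangle}\,\langle W(g)\Omega,W(g')\Omega\rangle,\qquad c=e^{-\|f\|^2/2}>0 .$$
So the unitaries $W(f_\lambda)$ converge weakly to $c\,\mathbf 1$.

Now let $T$ satisfy (3). Apply (3) to $f_\lambda$ and take the weak limit. By (6) the phase factor tends to $-1$, so $cT=-cT$. Hence $T=0$. $\qquad\blacksquare$

## 3. Application to velocity superselection

For completeness we derive the physical application, [CD, Theorem 5.2].

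Consider the Pauli–Fierz fibre Hamiltonian at total momentum $p$,
$$H_{p,\sigma}=\tfrac12\big(p-P_{\rm ph}+\alpha^{1/2}A_{[\sigma,\kappa]}(0)\big)^2+H_{\rm ph}.$$
Here $H_{\rm ph}$ and $P_{\rm ph}$ are the photon energy and momentum, and $A_{[\sigma,\kappa]}$ is the Coulomb-gauge potential with infrared cutoff $\sigma>0$ and fixed ultraviolet cutoff $\kappa$. Let $\Psi_{p,\sigma}$ be the normalized ground state, and let $u_{p,\sigma}$ be the $p$-gradient of the ground-state energy. Put
$$d_{p,\sigma}(\rho n)=-i\alpha^{1/2}\rho^{-3/2}\,1_{\{\sigma\le\rho\le\kappa\}}\,\frac{\Pi_nu_{p,\sigma}}{1-n\cdot u_{p,\sigma}} .$$

As in [CD], the construction of the electron states rests on the following result of Chen, Fröhlich and Pizzo [CFP, (III.2) and Theorem III.1].

> For sufficiently small $\alpha>0$ and $|p|<1/3$, the objects above exist. As $\sigma\downarrow0$, the velocities $u_{p,\sigma}$ converge to a vector $u_p$ with $|u_p|<1$. With a suitable choice of phases, the vectors $\Phi_{p,\sigma}=W(d_{p,\sigma})\Psi_{p,\sigma}$ converge in norm to a unit vector $\Phi_p$.

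**Corollary 3.** *For such $\alpha$ and all $|p|<1/3$, the GNS representation of the state $\omega_p=\lim_{\sigma\downarrow0}\langle\Psi_{p,\sigma},\,\cdot\,\Psi_{p,\sigma}\rangle$ on $\mathfrak A$ becomes unitarily equivalent to $\pi_0$ when restricted to $\mathfrak A(V_+)$. In particular, these restrictions are mutually equivalent.*

*Proof.* Let $d_p$ be the pointwise limit of $d_{p,\sigma}$. For $f\in\mathcal L$, formula (1) and dominated convergence give
$$\langle\Psi_{p,\sigma},W(f)\Psi_{p,\sigma}\rangle=e^{-2i\operatorname{Im}\langle d_{p,\sigma},f\rangle}\langle\Phi_{p,\sigma},W(f)\Phi_{p,\sigma}\rangle\ \longrightarrow\ \langle\Phi_p,\pi_{d_p}(W(f))\Phi_p\rangle .$$
By linearity and density, $\omega_p=\langle\Phi_p,\pi_{d_p}(\cdot)\Phi_p\rangle$ on $\mathfrak A$.

The free-field algebra $\pi_{d_p}(\mathfrak A)=\mathfrak A$ acts irreducibly on Fock space. This standard fact follows from the density of $\mathcal L$ in $\mathfrak h$ and [BrR, Proposition 5.2.4]. So $\Phi_p$ is cyclic, and $\pi_{d_p}$ is the GNS representation of $\omega_p$.

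The profile of $d_p$ is $-\alpha^{1/2}\Pi_nu_p/(1-n\cdot u_p)$, which is bounded and real. Theorem 2 now applies. $\qquad\blacksquare$
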